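\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=20mm]{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title{Reverse $L_p$ Busemann-Petty centroid inequalities\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellipsoids minimize the volume ratio $\vol(\Gamma_pK)/\vol(K)$ of the $L_p$ centroid body, and simplices are conjectured to maximize it. We prove this conjecture for centered bodies, with its equality case, for $p=4$ in all sufficiently large dimensions. For every fixed $p\geq1$ we prove it up to a factor $1+o(1)$ as the dimension grows. We obtain the same results for polar centroid bodies, and deduce an asymptotically sharp reverse form of the functional centroid inequality for log-concave functions.

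\medskip\noindent\textbf{Keywords.} Convex body, Centroid body, Simplex, Isotropic constant
\end{abstract}

\section{Introduction}

Many sharp inequalities of Sobolev type rest on one geometric fact: among convex bodies of given volume, centered ellipsoids have the smallest $L_p$ centroid body $\Gamma_pK$. Haddad, Jim\'enez and Silva \cite{HJS} gave this fact a functional form. The geometric core of their work is a sharp lower bound for the volume of the moment body $M_pg$ of a function $g$.

Much less is known at the other end. It is a long-standing conjecture that simplices have the largest centroid bodies (see \cite{BB,CG1}). The planar problem was settled more than twenty years ago. In dimension $n\geq3$, to our knowledge, the only finite exponent settled in the literature is $p=2$. There $\Gamma_2K$ is an ellipsoid, and the problem is the strong slicing conjecture, proved recently in \cite{OAI}. Our main result solves the problem for a second exponent in high dimensions, together with its polar counterpart, the reverse Lutwak-Zhang inequality. A body is \emph{centered} if its centroid is the origin.

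\begin{teo}\label{main}
There is $n_0$ with the following property. If $n\geq n_0$, $K\subset\R^n$ is a centered convex body and $\Delta$ is a centered simplex of the same volume, then
\[
\vol(\Gamma_4K)\leq\vol(\Gamma_4\Delta)\qquad\text{and}\qquad \vol(\Gamma_4^\circ K)\geq\vol(\Gamma_4^\circ\Delta).
\]
Equality holds in either inequality if and only if $K$ is a simplex.
\end{teo}

For the other exponents, including the classical case $p=1$, we do not reach the exact conjecture. We prove that it holds up to a factor tending to $1$, for the volumes themselves and not merely for their $n$-th roots. Here $\omega_n$ is the volume of the unit ball $B_2^n$.

\begin{teo}\label{asym}
Fix $p\geq1$ and let $A_{n,p}=\sqrt{2/n}\;e^{(p-3)/2}(2\pi/e)^{n/2}$. As $n\to\infty$,
\[
\sup_{K\text{ centered}}\frac{\vol(\Gamma_pK)}{\vol(K)}=(1+o(1))A_{n,p},\qquad
\sup_{K\ni0}\frac{\vol(\Gamma_pK)}{\vol(K)}=(1+o(1))\,nA_{n,p}.
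\]
Up to a factor $1+o(1)$, these values are attained by centered simplices and by simplices with a vertex at the origin, respectively. The same statements hold for $\omega_n^2/(\vol(K)\vol(\Gamma_p^\circ K))$.
\end{teo}

This reverses the moment body inequality of \cite{HJS}, at the endpoint $\lambda=\infty$, for log-concave functions.

\begin{cor}\label{func}
Fix $p\geq1$ and let $g_0(x)=e^{-\sum x_i}1_{\R^n_+}(x)$. Uniformly over integrable log-concave $g$ on $\R^n$ with $g(0)=\|g\|_\infty>0$,
\[
\vol(M_pg)\leq(1+o(1))\vol(M_pg_0)\,\|g\|_1^{\frac{n+p}{p}}\|g\|_\infty^{-1}.
\]
\end{cor}

\section{Notation and tools from Convex Geometry}

We write $h_K$ for the support function of a convex body, $K^\circ$ for its polar, and $\sigma$ for the uniform probability on the sphere. The symbol $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, and $\|\cdot\|_2$ is the $L^2$ norm. Constants $c,C>0$ do not depend on the dimension or on the body. Moment and centroid bodies are defined by
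\[
h_{M_pg}(y)^p=\int g(x)|\langle x,y\rangle|^pdx,\qquad \Gamma_pK=(c_{n,p}\vol(K))^{-1/p}M_p1_K,
\]
where $c_{n,p}$ is chosen so that $\Gamma_pB_2^n=B_2^n$. The inequality $\vol(\Gamma_pK)\geq\vol(K)$ is due to Petty \cite{Petty} for $p=1$ and to Lutwak, Yang and Zhang \cite{LYZ} in general. Its polar version is due to Lutwak and Zhang \cite{LZ}. The reverse problems in the plane were treated by Bisztriczky and B\"or\"oczky \cite{BB} and by Campi and Gronchi \cite{CG1,CG2}. We refer to \cite{Sch} for convex bodies and to \cite{BGVV} for standard facts on log-concave measures.

For an origin-symmetric body $Q$ put $\V_1(Q)=\vol(Q)/\omega_n$ and $\V_2(Q)=\omega_n/\vol(Q^\circ)$. The Blaschke-Santal\'o and Jensen inequalities give
\begin{equation}\label{ury}
\V_1(Q)\leq\V_2(Q)\leq\Big(\int h_Q^p\,d\sigma\Big)^{n/p}.
\end{equation}
Given another such body $Q_0$, let $\sigma_1$ be a multiple of its $L_p$ surface area measure and $\sigma_2$ a multiple of $h_{Q_0}^{-n-p}\sigma$, both normalized by $\int h_{Q_0}^pd\sigma_i=1$. The $L_p$ Minkowski inequality and Jensen's inequality give
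\begin{equation}\label{mink}
\V_i(Q)\leq\V_i(Q_0)\Big(\int h_Q^p\,d\sigma_i\Big)^{n/p},\qquad i=1,2.
\end{equation}
The two functionals in our theorems are $F_i(K)=\omega_n\V_i(\Gamma_pK)/\vol(K)$. Both are $GL_n$ invariant.

Let $L_K$ be the isotropic constant of $K$. Let $\tilde Y$ be uniform on an affine image of $K$, with mean zero and identity covariance. We set
\[
\delta(K)=n\log(L_\Delta/L_K),\qquad \tau(K)=\tfrac1n\Var|\tilde Y|^2 .
\]

Let $G$ be a standard Gaussian vector in $\R^m$, with law $\gamma_m$. Put $t(a)=-\log\mathbb P(G_1>a)$ and $q=t'$. The variables $\xi_j=t(G_j)$ are independent standard exponentials. We use the following elementary properties of the Gaussian hazard rate $q$. One has $0<q'<1$ and $q''>0$. The derivatives $q'',q''',q''''$ are bounded and square integrable. The function $d=q'/q$ equals $q(a)-a$, and $t/q\leq C(1+\sqrt t)$.

Our starting point is the following result of \cite{OAI}. Part (ii) is its smooth entropy bound with a remainder (Section 3 there).

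\begin{teo}[\cite{OAI}]\label{oai}
(i) $\delta(K)\geq0$, with equality only for simplices.

(ii) Let $\mu=e^{-V}dx$ be a probability on $\R^m$, with $V$ smooth and $D^2V$ between two positive multiples of $I$. Let $\delta=h(\mu)-m-\frac12\log\det\Cov(\mu)$, where $h$ is the entropy. After an invertible linear change of $\mu$, the Brenier map from $\gamma_m$ to $\mu$ has Jacobian matrix $J=q(A)$ with $\E A=0$, and the matrices $R_r=\E[G_rA]$ satisfy
\[
\frac1{500}\,\E\Big|A-\sum_rG_rR_r\Big|^2+\frac1{1000}\tr\omega\Big(\sum_rR_r^2\Big)\leq2\delta .
\]
Here $\omega$ is an explicit function such that $\omega(\lambda)/(\lambda-1)^2$ is positive and continuous on $[0,\infty)$, and $\omega(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{teo}

We also use three facts about a log-concave vector $X\in\R^m$ with identity covariance. The first is the KLS theorem \cite{BKL,SZ,BaKa}, that $\Var f(X)\leq C\,\E|\nabla f(X)|^2$. It implies that the $L^k$ norm of $|X-\E X|^2-m$ is at most $C_k\sqrt m$. The second is the sharp thin-shell inequality $\Var|X-\E X|^2\leq8m$ of Chen and Klartag \cite{CK}. The third is the inequality of Barthe and Klartag \cite{BK}: if $f$ is locally Lipschitz, $f$ and $\nabla f$ are square integrable and $\E\nabla f(X)=0$, then
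\begin{equation}\label{bk}
\Var f(X)\leq\sum_j\ \sup_{\varphi}\ \E\big[2\,\partial_jf(X)\,\varphi(X)-|\nabla\varphi(X)|^2\big].
\end{equation}

As in \cite{OAI}, we pass from bodies to cones. Let $m=n+1$ and $\one=(1,\dots,1)$. Identify $\R^n$ with $H=\one^\perp\subset\R^m$, and let $\Delta=\{y\in H:y_i\geq-1\text{ for all }i\}$. Replace $K$ by a centered affine image with the same covariance as $\Delta$, so that $\vol(K)=e^{\delta(K)}\vol(\Delta)$. Let $Y$ be uniform on $K$, and let $R>0$ be independent of $Y$ with density proportional to $r^{m-1}e^{-mr}$. The \emph{cone vector} of $K$ is
\[
X=R(\one+Y),\qquad\text{and we write }Z=X-\one .
\]
Its density is $e^{-\delta(K)-\sum x_i}$ on a convex cone. It has mean $\one$, covariance $I$ and entropy $m+\delta(K)$. For $K=\Delta$ it has the law of $\xi$. Integration by parts in $R$ gives
\begin{equation}\label{euler}
\E[f(X)\langle Z,\one\rangle]=\E\langle X,\nabla f(X)\rangle .
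\end{equation}
Since $|Z|^2=R^2|Y|^2+m(R-1)^2$, we have
\begin{equation}\label{defD}
D:=8m-\Var|Z|^2=(4-\tau(K))\,m+O(\sqrt m).
\end{equation}
By \cite{CK}, $D\geq0$. For the simplex, $D=0$.

Our main results will follow from the next two theorems.

\begin{teo}\label{rigid}
If $K_n\subset\R^n$ are convex bodies and $\delta(K_n)$ is bounded, then $\tau(K_n)\to4$.
\end{teo}

\begin{teo}\label{fourth}
There are $\delta_0,C>0$ such that, if $n$ is large and $\delta(K)\leq\delta_0$, then after a rotation of $K$
\[
D_4:=\sum_j(9-\E Z_j^4)\leq C\sqrt m\,\big(D+m\,\delta(K)\big).
\]
\end{teo}

The right-hand side is linear in the two deficits, and this is what makes an exact inequality possible. Section \ref{prelim} contains the lemmas we need, chiefly a coupling of $X$ with $\xi$. In Section \ref{proofs} we prove Theorems \ref{rigid} and \ref{fourth}, and then the results of the Introduction.

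\section{Preliminary results}\label{prelim}

For a symmetric $3$-tensor $S$ we write $S_r=(S_{ijr})_{ij}$, $S(x)=\sum x_rS_r$ and $B=\sum S_r^2$.

\begin{lem}\label{tensor}
If $b:=|B-I|^2+\sum_{r,s}|[S_r,S_s]|^2\leq b_1$, then there is an orthonormal basis with $|S-\sum_ie_i^{\otimes3}|^2\leq Cb$, where $C$ depends only on $b_1$.
\end{lem}

\begin{proof}
Define $\Omega\geq0$ by $\langle\Omega x,x\rangle=|(B-I)x|^2+\sum_r|[S(x),S_r]|^2$, so that $\tr\Omega=b$. For a subspace $V$ with orthogonal projection $P$ put $\lk(V)=\sum_r|(I-P)S_rP|^2$. For the restriction of $S$ to $V$, the matrix $B$ equals $PBP$ minus a positive semidefinite matrix of trace at most $2\lk(V)$. The commutators of the restriction differ from the compressed commutators by at most $2\lk(V)$ in total norm.

A symmetric tensor with commuting slices and $B=I$ has the form $\sum e_i^{\otimes 3}$, by simultaneous diagonalization. Compactness therefore gives:
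\begin{itemize}
\item[$(*)$] If $1\leq\dim V\leq N$ and $\lk(V)+\tr(P\Omega)$ is small enough in terms of $N$ and $\kappa>0$, then $V$ contains a unit vector $v$ with $|S(v)-v\otimes v|\leq\kappa$.
\end{itemize}

\emph{Step 1. There are absolute constants $c_0,\kappa_0>0$ with the following property. If $N$ is large and a symmetric tensor on $\R^N$ satisfies $\|B\|_\op\leq1+\kappa_0$, $\tr B\geq(1-\kappa_0)N$ and $\sum|[S_r,S_s]|^2\leq\sqrt N$, then $\lambda:=\max_{|u|=1}\|S(u)\|_\op\geq c_0$.}

By Wick's formula, $\E\tr S(G)^{2k}=\sum_\pi T_\pi$. Here $\pi$ runs over the pairings of $2k$ positions, and $T_\pi$ is the sum of $\tr(S_{r_1}\cdots S_{r_{2k}})$ over indices that agree on each pair. Buchholz's lemma \cite{Bu} states that $|T_\pi|\leq\tr B^k$. Taking $k\approx\log N$ gives $\E\|S(G)\|_\op\leq C\sqrt{\log N}$.

Exchanging two adjacent factors changes $T_\pi$ by $\sum_{r,s}\tr([S_r,S_s]Q_{rs})$, where $\sum|Q_{rs}|^2$ is itself a pairing sum with $2k-2$ pairs. So the change is at most $N^{3/4}(1+\kappa_0)^k$. At most $2k^2$ exchanges turn $T_\pi$ into $\tr B^k\geq N(1-\kappa_0)^k$. If $k=\lceil C_0\log N\rceil$ and $\kappa_0$ is small in terms of $C_0$, it follows that every $T_\pi\geq\frac N2(1-\kappa_0)^k$. The function $\|S(\cdot)\|_\op$ is $\lambda$-Lipschitz, so Gaussian concentration gives
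\[
c\sqrt k\leq\big(\E\|S(G)\|_\op^{2k}\big)^{1/2k}\leq C\sqrt{\log N}+C\lambda\sqrt k .
\]
A large $C_0$ proves the claim.

\emph{Step 2. If $\lk(W)\leq b'$ and $\dim W$ is large in terms of $b_1,b',\kappa$, then there is a unit vector $v$ within $\kappa$ of $W$ with $|S(v)-v\otimes v|\leq\kappa$.}

The quadratic form $\langle\Omega u,u\rangle+\tr\big(S(u)^2(\Omega+P_{W^\perp})\big)$ has bounded trace on $W$. Given a small $\varepsilon>0$, it is thus at most $\varepsilon|u|^2$ on a subspace $W'$ of bounded codimension in $W$. Then $\lk(W')$ is bounded, and Step 1 applies to the restriction of $S$ to $W'$. We get a unit $u\in W'$ with $\|S(u)\|_\op\geq c_0$.

Since $|S(u)|^2\leq2$, at most $8/c_0^2$ eigenvalues of $S(u)$ have modulus at least $c_0/2$. So the moduli leave a gap of length $c$ in $[c_0/2,c_0]$. Let $P\neq0$ be the spectral projection for the moduli above the gap. Its rank is at most $8/c_0^2$, and
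\[
\sum_r|[P,S_r]|^2\leq C\sum_r|[S(u),S_r]|^2\leq C\varepsilon .
\]
Also $P\leq CS(u)^2$, so $\tr P(\Omega+P_{W^\perp})\leq C\varepsilon$. Now apply $(*)$ to the range of $P$.

\emph{Step 3.} Call a unit vector $u$ \emph{good} if $S(u)=\lambda\,u\otimes u+N$ with $Nu=0$ and $|\lambda-1|,|N|\leq1/10$. Suppose $v$ is a unit vector with $|S(v)-v\otimes v|\leq\kappa$, where $\kappa$ is small. On the sphere, the cubic form of $S$ is smaller at distance $\sqrt\kappa$ from $v$ than at $v$. So it has a local maximum within $\sqrt\kappa$ of $v$, and this point is good.

The linear map $\mathcal C(M)=\sum_r(\langle S_r,M\rangle S_r-S_rMS_r)$ has $|\mathcal C|^2=\sum|[S_r,S_s]|^2$. For good $u$ we have $\mathcal C(u\otimes u)=\lambda N-N^2$ and $\langle Bu,u\rangle=\lambda^2+|N|^2$. Hence
\begin{equation}\label{good}
|N|\leq2|\mathcal C(u\otimes u)|,\qquad|\lambda-1|\leq|\langle B-I,u\otimes u\rangle|+|N| .
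\end{equation}
Take a largest family $u_1,\dots,u_k$ of good vectors with $|\langle u_i,u_j\rangle|\leq1/2$ for $i\neq j$ and with $k$ at most the dimension. Computing $S(u_i,u_i,u_j)$ in two ways gives
\[
\lambda_i\langle u_i,u_j\rangle=\lambda_j\langle u_i,u_j\rangle^2+\langle N_j,u_i\otimes u_i\rangle .
\]
So $|\langle u_i,u_j\rangle|\leq3|\langle N_j,u_i\otimes u_i\rangle|$ for $i\neq j$. Let $g$ be the operator norm of the Gram matrix of the $u_i\otimes u_i$. Its row sums are at most $1+9g/100$, so $g\leq2$. Summing the squares in \eqref{good}, we get
\[
\sum_i|S(u_i)-u_i\otimes u_i|^2+\sum_{i\neq j}\langle u_i,u_j\rangle^2\leq Cb .
\]

The singular value decomposition gives orthonormal $e_1,\dots,e_k$, whose span contains the $u_i$, with $\sum|e_i-u_i|^2\leq Cb$. Thus $\sum_{i\leq k}|S(e_i)-e_i\otimes e_i|^2\leq Cb$, and the orthogonal complement $W$ of the span has $\lk(W)\leq Cb$. By Step 2 and maximality, $\dim W\leq C$. If $b$ is small, $(*)$ and maximality force $W=0$. Otherwise any completion of the basis adds an error $C\leq C'b$.
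\end{proof}

We often use the identity
\begin{equation}\label{ibp}
\E[(U-U')(\xi_j)\,f(G)]=\E\Big[\frac{U(\xi_j)}{q(G_j)}\,\partial_jf(G)\Big],\qquad U(0)=0,
\end{equation}
which is Gaussian integration by parts. In particular $\E[(U-U')(\xi_1)\varphi(\xi_1)]=\E[U\varphi'(\xi_1)]$.

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\rho<1$ put
\[
v_\rho(x)=\tfrac12x^2\chi(x/\rho),\qquad \ell_\rho=v_\rho-2v_\rho'+v_\rho'',\qquad \ell_0(x)=\tfrac12x^2-2x+1 .
\]
Then $\ell_\rho=\ell_0$ on $[2\rho,\infty)$, $|\ell_\rho|\leq C$ on $[0,2\rho]$, and $|\ell_\rho''|\leq C_\rho$. By \eqref{ibp}, $\ell_\rho(\xi_1)$ and $\ell_\rho'(\xi_1)$ are orthogonal to $1$ and $\xi_1$. Let $\varepsilon(\rho)=\|d(G_1)1_{\xi_1\leq2\rho}\|_2$, which tends to $0$ with $\rho$.

The equality case of Theorem \ref{oai} is derived in \cite{OAI} from the symmetry of third derivatives. The next lemma makes that idea quantitative.

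\begin{lem}\label{coupling}
Let $\delta=\delta(K)\leq\delta_1$. After a rotation of $K$, its cone vector can be written as $X=T(G)$ with $T$ in the Sobolev space $H^1(\gamma_m)$, in such a way that
\begin{equation}\label{eta}
\sum_j\eta_j^2\leq C\delta,\qquad\text{where }\ \eta_j^2=\|X_j-\xi_j\|_2^2+\|\partial_jT-q(G_j)e_j\|_2^2,
\end{equation}
and, for every $0<\rho<1$,
\begin{equation}\label{link}
\sum_j\E\,\ell_\rho(X_j)\geq-C\varepsilon(\rho)\sqrt m-C_\rho\log m .
\end{equation}
The constants may depend on $\delta_1$.
\end{lem}

\begin{proof}
We first treat a measure as in Theorem \ref{oai}(ii), with $\delta\leq\delta_1+1$.

\emph{Step 1: the field $A$ is nearly diagonal.} Put $\Lambda=\sum G_rR_r$. By Theorem \ref{oai},
\[
\|J-q(\Lambda)\|_2^2\leq\|A-\Lambda\|_2^2\leq C\delta,\qquad\Big|\sum R_r^2-I\Big|^2\leq C\delta .
\]
Consider the tensors $\mathbf R_{ijr}=(R_r)_{ij}$, $\mathbf R'_{ijr}=\mathbf R_{irj}$ and $\mathbf K_{ijr}=\partial_rq(\Lambda)_{ij}-\partial_jq(\Lambda)_{ir}$. Since $\partial_rJ_{ij}$ is symmetric in $j,r$, integration by parts gives
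\begin{equation}\label{curl}
\|\mathbf K\|_2^2=2\,\E\sum\mathbf K_{ijr}\,\partial_r(q(\Lambda)-J)_{ij}\leq C\sqrt\delta\,\|\mathbf K\|_{H^1}.
\end{equation}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the commuting operators given by $\Lambda$ acting on each index. In terms of divided differences,
\[
\mathbf K=q[\Lambda_1,\Lambda_2]\,(\mathbf R-\mathbf R')+q[\Lambda_1,\Lambda_2,\Lambda_3]\,\mathbf W,\qquad \mathbf W=(\Lambda_2-\Lambda_3)\mathbf R' .
\]
The tensor $\mathbf W$ is linear in $G$. Put $e^2=|\mathbf R-\mathbf R'|^2+\|\mathbf W\|_2^2$.

The two divided differences are integrals of $q'$ and $q''$ over convex combinations $\tilde\Lambda$ of the $\Lambda_i$. Duhamel's formula and $\|\sum R_r^2\|_\op\leq C$ give $\sum_r|(\partial_re^{is\tilde\Lambda})\mathbf Z|^2\leq Cs^2|\mathbf Z|^2$ for every tensor $\mathbf Z$. As $\int(1+|s|)|\widehat{q''}(s)|ds<\infty$, we obtain $\|\mathbf K\|_{H^1}\leq Ce$.

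For a lower bound, let $\Pi$ be the joint spectral projection of $(\Lambda_1,\Lambda_2,\Lambda_3)$ on $[-M,M]^3$. Wick's formula gives $\|\Lambda_i(\mathbf R-\mathbf R')\|_2+\|\Lambda_i\mathbf W\|_2\leq Ce$. So for a large constant $M$,
\[
\|\Pi(\mathbf R-\mathbf R')\|_2^2+\|\Pi\mathbf W\|_2^2\geq e^2/2 .
\]
Replacing $G$ by $-G$ preserves the eigenvectors and reverses the sign of $\mathbf W$. On $[-M,M]^3$ both divided differences lie between positive constants. Solving a $2\times2$ system for each entry in the eigenbasis, we get
\[
|\Pi(\mathbf R-\mathbf R')|+|\Pi\mathbf W|\leq C\big(|\mathbf K(G)|+|\mathbf K(-G)|\big).
\]
Hence $e\leq C\|\mathbf K\|_2$, and \eqref{curl} gives $e^2\leq C\delta$.

Let $S$ be the symmetrization of $\mathbf R$. Then $|S-\mathbf R|\leq Ce$, and all flattenings of $S$ and $\mathbf R$ have bounded operator norm. With $S$ in place of $\mathbf R$, the quantity $\|\mathbf W\|_2^2$ becomes $\sum|[S_r,S_s]|^2$. So Lemma \ref{tensor} applies with $b\leq C\delta$. In the resulting basis,
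\[
\sum_j\|\alpha_j\|_2^2\leq C\delta,\qquad\text{where }\alpha_j=Ae_j-G_je_j .
\]
Let $T$ be the Brenier map, translated to have mean $\one$, and put $w=T-\xi$. The Lipschitz property of $q$ and the Gaussian Poincar\'e inequality give \eqref{eta} for $T$.

\emph{Step 2: expansion of the entropy.} Put $a_j=A_{jj}-G_j$. Apply Taylor's formula to the spectral measure of $A$ at $e_j$. This gives
\[
(\log J)_{jj}=\log q(G_j)+d(G_j)a_j+O(|\alpha_j|^2),\qquad \partial_jw_j=q'(G_j)a_j+O(\min\{|\alpha_j|,|\alpha_j|^2\}).
\]
If $|U(x)|\leq Cx$ on $[0,\infty)$, then \eqref{ibp} yields
\begin{equation}\label{lin}
\sum_j\E[(U-U')(\xi_j)w_j]=\sum_j\E[U(\xi_j)d(G_j)a_j]+O(\log m).
\end{equation}
To bound the error, use $|\alpha_j|^2$ where $\xi_j\leq\log^2m$ and $|\alpha_j|$ elsewhere.

We have $h(\mu)-m=\sum_j\E[(\log J)_{jj}-\log q(G_j)]$. Also
\[
\tfrac12\log\det\Cov(\mu)\leq\tfrac12\tr(\Cov(\mu)-I)=\sum_j\E[(\xi_j-1)w_j]+O(1).
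\]
So \eqref{lin} with $U(x)=x$ gives $\sum_j\E[(\xi_j-1)d(G_j)a_j]\geq-C\log m$. Next take $U=v_\rho'-v_\rho''$. It equals $x-1$ for $x\geq2\rho$ and is bounded by $C$ on $[0,2\rho]$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{link2}
\sum_j\E[\ell_\rho'(\xi_j)w_j]\geq-C\varepsilon(\rho)\sqrt m-C_\rho\log m .
\end{equation}

\emph{Step 3: normalization.} Estimates \eqref{eta} and \eqref{link2} survive, with new constants, if $T$ is replaced by $\one+M(T-\one)$ with $|M-I|^2\leq C\delta$. For \eqref{link2}, note that the matrix $\E[\ell_\rho'(\xi_j)(T_k-1)]=\E[\ell_\rho'(\xi_j)w_k]$ has norm at most $C_\rho$, by Bessel's inequality.

Bessel's inequality also gives $|\Cov(\mu)-I|^2\leq C\delta$ and $\Cov(\mu)\geq(\E J)^2$. Moreover $\E J\geq q(0)I$, because $q$ is convex and $\E A=0$. So we may take $M=\Cov(\mu)^{-1/2}$.

Now approximate the law of the cone vector, by convolving with a narrow Gaussian and multiplying by a wide one. Entropy and moments converge. A subsequence of the normalized maps converges weakly in $H^1$ and strongly in $L^2$. The limit $T$ satisfies \eqref{eta} and \eqref{link2}, and $Z'=T-\one$ has the law of $OZ$ for an orthogonal matrix $O$.

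Let $y=O\one$. By \eqref{euler}, $\E[\langle Z',y\rangle Z_j'^2]=2$. On the other hand $\E[\langle\xi-\one,y\rangle(\xi_j-1)^2]=2y_j$. Hence
\[
2-2y_j=\E\big[\langle Z',y\rangle(Z_j'+\xi_j-1)w_j\big]+\E\big[\langle w,y\rangle((\xi_j-1)^2-1)\big].
\]
H\"older's inequality for the first term and Bessel's for the second give $|y-\one|^2\leq Cm\delta$. So the plane rotation $M$ taking $y$ to $\one$ has $|M-I|^2\leq C\delta$, and we apply it. Since $MO$ fixes $\one$, the new $T(G)$ is the cone vector of a rotation of $K$. Finally, \eqref{link} follows from \eqref{link2} by Taylor's formula.
\end{proof}

\begin{lem}\label{variance}
Let $X$ be as in Lemma \ref{coupling}. Let $U\in C^2(\R)$ have $U(0)=0$ and bounded $U',U''$. Put
\[
U^*(x)=\int_0^xU,\qquad u=U^*-U,\qquad\theta=2u'U^*-U^2,\qquad\beta_j=\E u'(X_j).
\]
Then $\E u(\xi_1)=\E u'(\xi_1)=0$ and $\E\theta(\xi_1)=\E u(\xi_1)^2=\E U(\xi_1)^2$. If $|U|\leq M$ on $[0,\infty)$, where $M\geq1$, then
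\[
\Var\sum_j\big(u(X_j)-\beta_jX_j\big)\leq\sum_j\E\big[\theta(X_j)-2\beta_jU^*(X_j)\big]+CM\delta .
\]
The constant depends only on $\delta_1$ and the bounds for $U',U''$. For $U(x)=2x$ the inequality holds with $M=m$.
\end{lem}

\begin{proof}
The identities follow from \eqref{ibp}. Apply \eqref{bk}, and in the $j$-th supremum write $\varphi=U^*(x_j)+g$ with $\E g(X)=0$. That supremum becomes
\[
\E[\theta(X_j)-2\beta_jU^*(X_j)]+\sup_g\big\{2\mathcal R_j(g)-\E|\nabla g(X)|^2\big\},
\]
where $\mathcal R_j(g)=\E[u'(X_j)g(X)-U(X_j)\partial_jg(X)]$. By the KLS theorem it suffices to prove
\begin{equation}\label{res}
|\mathcal R_j(g)|\leq C\sqrt M\,\eta_j\,\big(\|g(X)\|_2+\|\nabla g(X)\|_2\big).
\end{equation}
Since $u'=U-U'$, identity \eqref{ibp} gives
\[
\E[u'(\xi_j)g(X)]=\E\Big[\frac{U(\xi_j)}{q(G_j)}\langle\nabla g(X),\partial_jT\rangle\Big].
\]
The fraction is at most $C\min\{t,M\}/q\leq C\sqrt M$ in absolute value. Replace $\partial_jT$ by $q(G_j)e_j$, and then $\xi_j$ by $X_j$. This proves \eqref{res}.

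Now let $U(x)=2x$. By the divergence theorem, $\mathcal R_j(g)$ is a multiple of the integral of $g\,x_j\nu_je^{-\sum x_i}$ over the boundary of the cone, where $\nu$ is the unit normal. Write $x=ry$ with $\sum y_i=m$. The radial part of this boundary measure is proportional to the law of $R$. So $\mathcal R_j(g)=\mathcal R_j(\tilde g)$, where
\[
\tilde g(ry)=\psi(r)\,\bar g(ry),\qquad \bar g(ry)=\E\,g(Ry),
\]
and $\psi$ is a cutoff supported in $[1/2,2]$ with $\E\psi(R)=1$ and $|\psi|,|\psi'|\leq C$. Differentiating, and integrating by parts in $R$, we get
\[
r\nabla\bar g(ry)=\E[R\,\nabla g(Ry)]-\E[(R-1)g(Ry)]\,\one .
\]
Since $\Var R=1/m$, the Sobolev norm of $\tilde g$ is at most $C$ times that of $g$. We have $|Y|\leq m$ by \cite{KLS}, so $x_j\leq4m$ on the part of the cone where $\tilde g\neq0$. We may therefore truncate $U$ beyond $4m$ and apply \eqref{res} to $\tilde g$.
\end{proof}

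We also need two facts on the line. The second comes from a classical sign-change argument, used for the same class of measures in \cite{Ei}. We write $W_2$ for the quadratic Wasserstein distance.

\begin{lem}\label{line}
Let $\zeta$ be a real log-concave random variable with mean $a$ and variance $s^2>0$.

(i) $\E\ell_\rho(\zeta)\leq C_\rho W_2(\zeta,\xi_1)^2$.

(ii) If $\psi$ has polynomial growth and $\psi'''\geq0$, then $\E\psi(\zeta)\leq\E\psi(a+s(\xi_1-1))$.
\end{lem}

\begin{proof}
(i) The monotone map $\phi$ carrying $\xi_1$ to $\zeta$ is concave, since its inverse $-\log\mathbb P(\zeta>x)$ is convex. By Taylor's formula, $\E\ell_\rho(\zeta)\leq\E[\ell_\rho'\phi(\xi_1)]+C_\rho W_2^2$. As $\ell_\rho'e^{-x}=(v_\rho'e^{-x})''$ and $v_\rho'\geq0$, the first term equals $\int v_\rho'e^{-x}d\phi'\leq0$.

(ii) Let $f$ be the density of $\zeta$ and $g$ that of $a+s(\xi_1-1)$. Within the support of $g$, the set $\{f>g\}$ is an interval. The moments of order $0,1,2$ agree. So, unless $f=g$, the difference $g-f$ changes sign at exactly three points, with pattern $-,+,-,+$. Subtract from $\psi$ its quadratic interpolant at these points. The result has the same weak sign pattern, so $\int\psi(g-f)\geq0$.
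\end{proof}

The last lemma reverses \eqref{ury}. We write $\nabla_S$ for the spherical gradient.

\begin{lem}\label{volume}
Let $Q$ be an origin-symmetric convex body such that $f=h_Q^p$ is $C^1$ and $c\leq f\leq C$ on the sphere. Suppose that for every $\theta$ outside a set of measure $C/n^2$, and every unit $v\perp\theta$, the function $s\mapsto f(\theta+sv)$ has second derivative at least $c$ on $[-c,c]$. Then
\[
\log\V_1(Q)\geq\frac np\log\int f\,d\sigma-C'n\int|\nabla_Sf|^2d\sigma-\frac{C'}n .
\]
\end{lem}

\begin{proof}
The radial function satisfies $r_Q(\theta)^p=\min_{v\perp\theta}f(\theta+v)\geq c$. Outside the exceptional set, $p\log r_Q\geq\log f-C'|\nabla_Sf|^2$. This follows from strong convexity when $|\nabla_Sf|$ is small, and is trivial otherwise. Now use $\log\V_1(Q)\geq n\int\log r_Q$, the bound $\int\log f\geq\log\int f-C'\Var f$, and the Poincar\'e inequality on the sphere.
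\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{The two auxiliary theorems}

In this subsection $X$ is as in Lemma \ref{coupling}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $\rho,\lambda\in(0,1)$. The terms $o(1)$ refer to $m\to\infty$ with these parameters fixed. Put
\[
s=\frac{|Z|^2-m}{\sqrt m},\qquad z=\frac{\langle Z,\one\rangle}{\sqrt m},\qquad\zeta_\rho=\frac1{\sqrt m}\sum_j\ell_\rho(X_j),
\]
and define $\zeta_0$ in the same way. Then $s=2\zeta_0+2z$, and $\E[sz]=2$ by \eqref{euler}. By \eqref{defD} it suffices to show that $\liminf\E[s\zeta_0]\geq2$. We use the following consequence of \eqref{eta}: if $\varphi'$ has polynomial growth, then $\frac1m\sum\varphi(X_j)\to\E\varphi(\xi_1)$ in $L^1$.

First we compare $\zeta_0$ with $\zeta_\rho$. Apply Lemma \ref{variance} with $U(x)=x-v_\rho'(x)+v_\rho''(x)$. This function equals $1$ for $x\geq2\rho$ and is bounded by $C$ on $[0,2\rho]$. Here $u=x-1+\ell_0-\ell_\rho$ and $\sum\beta_j^2\leq C_\rho$. So
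\[
\Var(z+\zeta_0-\zeta_\rho)\leq\E U(\xi_1)^2+o(1)\leq1+C\rho+o(1).
\]
By \eqref{euler}, $\Cov(z+\zeta_0-\zeta_\rho,z)\to\E[\xi_1u'(\xi_1)]=\E U(\xi_1)=1$. Since $\Var z=1$, we conclude that
\begin{equation}\label{edge}
\Var(\zeta_0-\zeta_\rho)\leq C\rho+o(1).
\end{equation}
By \eqref{link} and Lemma \ref{line}(i), $|\E\zeta_\rho|\leq C\varepsilon(\rho)+o(1)$. In particular $\|\zeta_\rho\|_2\leq C+o(1)$.

Now let $\varphi(x)=1-\tanh(\lambda x)$ and $\varphi_j=\varphi\big(s-(Z_j^2-1)/\sqrt m\big)$. The function $\varphi$ is decreasing and log-concave, so $\varphi_j$ is a log-concave function of $X$. Also $\varphi_j\leq2$ and $\E\varphi_j\geq c$. Under the probability with density $\varphi_j/\E\varphi_j$, the variable $X_j$ is therefore log-concave, and it lies within $C\eta_j$ of $\xi_j$ in $L^2$.

Under the same probability, the law of $\xi_j$ has $\chi^2$-divergence at most $C\Var\E[\varphi(s)\mid G_j]+C/m$ from the exponential law. These numbers have a bounded sum, because the $G_j$ are independent. The exponential law satisfies a Poincar\'e inequality, so $W_2^2$ is at most a constant times this divergence \cite{Liu}. Lemma \ref{line}(i) now gives
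\[
\sum_j\E[\varphi_j\,\ell_\rho(X_j)]\leq C_\rho .
\]
Expand $\varphi_j$ around $\varphi(s)$ and put $c_\rho=\E[((\xi_1-1)^2-1)\ell_\rho(\xi_1)]$. We obtain
\[
\E[\varphi(s)\zeta_\rho]\leq c_\rho\,\E\varphi'(s)+o(1).
\]
All moments of $s$ are bounded, and $|\tanh x-x|\leq|x|^3$. Hence
\[
\E[s\zeta_\rho]\geq c_\rho-C\lambda^2-C\varepsilon(\rho)/\lambda-o(1).
\]
Combine this with \eqref{edge}, recalling that $\E s=0$. Let $m\to\infty$, then $\rho\to0$, then $\lambda\to0$. Since $c_\rho\to2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Put $d_j=2-\E Z_j^3$ and $D_3=\sum d_j$. Then $0\leq d_j\leq C$. Lemma \ref{line}(ii), applied to $Mx^3/6-\psi$, shows that
\begin{equation}\label{third}
\psi'''\leq M\quad\Longrightarrow\quad\E\psi(\xi_1)-\E\psi(X_j)\leq Md_j/6 .
\end{equation}
Apply Lemma \ref{variance} with $U=2x$. Here $u=(x-1)^2-1$, $\theta=4x^3-8x^2$ and $\beta_j=0$, so
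\begin{equation}\label{skew}
4D_3\leq D+Cm\delta .
\end{equation}
Keep this meaning of $u$. Expanding $\Var|Z|^2$ gives $D_4=D+\sum_{j\neq k}\E[u(X_j)u(X_k)]$. In view of \eqref{skew}, it remains to prove
\begin{equation}\label{off}
\sum_{j\neq k}\E[u(X_j)u(X_k)]\leq C\sqrt m\,D_3+Cm\delta .
\end{equation}

We split $u$ at height $\sqrt m$. Define $u_1$ and $u_2$ by
\[
u_1(0)=0,\qquad u_1'(x)=\alpha\int_0^x\big(1-\chi(y/\sqrt m)\big)dy-\alpha',\qquad u_2=u-u_1 .
\]
The numbers $\alpha,\alpha'=2+o(1)$ are chosen so that $\E u_1'(\xi_1)=0$ and $\E[\xi_1u_1'(\xi_1)]=2$. Then
\begin{equation}\label{u2}
\E u_2(\xi_1)=\E u_2'(\xi_1)=\E[\xi_1u_2'(\xi_1)]=0,\qquad|u_2''|\leq C,\qquad0\leq u_2'''\leq C/\sqrt m .
\end{equation}
The left-hand side of \eqref{off} equals $\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_{j\neq k}\E[u_1(X_j)u_1(X_k)],\qquad\Sigma_2=\sum_{j\neq k}\E[u_2(X_j)(u+u_1)(X_k)].
\]

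To bound $\Sigma_1$, apply Lemma \ref{variance} with $U_1(x)=\E u_1'(x+\xi_1)$. We have $U_1(0)=0$, $U_1^*-U_1=u_1$, and $|U_1|\leq C\sqrt m$ on $[0,\infty)$. For $1\leq k\leq3$, the $k$-th derivatives of $u_1'$ and $U_1$ are $O(m^{(1-k)/2})$ and vanish for $x\geq2\sqrt m$. On $(-\infty,0]$ the function $u_1'$ is affine, and $U_1'',U_1'''=O(e^x)$. It follows that, on $\R$,
\[
|\theta_1'''|\leq C,\qquad(u_1^2)'''\leq C\sqrt m,\qquad\text{where }\theta_1=2u_1'U_1^*-U_1^2 .
\]
By \eqref{third}, $|\beta_j|\leq Cd_j/m$ and $(\E\sum u_1(X_j))^2\leq CD_3^2/m\leq CD_3$. By the KLS theorem, $\Var\sum u_1(X_j)\leq Cm$. So the lemma, together with \eqref{third} for $-\theta_1$, gives
\[
\E\Big(\sum_ju_1(X_j)\Big)^2\leq m\,\E u_1(\xi_1)^2+CD_3+C\sqrt m\,\delta .
\]
Subtract the diagonal terms and use \eqref{third} for $u_1^2$. This gives $\Sigma_1\leq C\sqrt m\,(D_3+\delta)$.

To bound $\Sigma_2$, split each of $u-\min u$ and $u_1-\min u_1$ into its parts to the left and to the right of its zero. Each part is a primitive of a nonnegative concave function, up to reflection, and so is log-concave. Thus $u+u_1+c_*$ is a sum of four log-concave functions $V$, where $0\leq c_*\leq C$. They satisfy $|V'(x)|\leq C(1+|x|)$ and $\E V(\xi_1)\geq c$.

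By \eqref{eta}, for $j\neq k$ and $l=0,1,2$,
\[
\E[V(X_k)X_j^l]=\E V(\xi_1)\,\E\xi_1^l+O(\eta_j+\eta_k).
\]
Let $\delta_0$ be small. Under the probability with density proportional to $V(X_k)$, the variable $X_j$ is then log-concave, with mean and standard deviation $1+O(\eta_j+\eta_k)$. Lemma \ref{line}(ii) and \eqref{u2} give $\E[V(X_k)u_2(X_j)]\leq C(\eta_j+\eta_k)^2$. Therefore, using \eqref{third} once more,
\[
\Sigma_2\leq Cm\delta-c_*(m-1)\sum_j\E u_2(X_j)\leq Cm\delta+C\sqrt m\,D_3 .
\]
This proves \eqref{off}.
\end{proof}

\subsection{Proof of Theorem \ref{asym} and Corollary \ref{func}: Case $p\geq1$}

Constants may now depend on $p$.

\begin{proof}[Proof of Theorem \ref{asym}]
\emph{Upper bound.} After a linear map, a uniform point of $K$ is $\tilde Y+a$. Here $a=0$ if $K$ is centered. If $0\in K$, then $1+|a|^2\leq(n+1)^2$, with equality when the origin is a vertex of a simplex \cite{KLS}. Put $\hat Y=(I+a\otimes a)^{-1/2}(\tilde Y+a)$. Then $\E|\hat Y|^2=n$, and $|\hat Y|^2-|\tilde Y|^2$ is bounded in every $L^k$. Taylor's formula gives
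\[
\E|\hat Y|^p=n^{p/2}\Big(1+\frac{p(p-2)}{8n}\tau(K)+O(n^{-3/2})\Big).
\]
Apply \eqref{ury} in this position. For the ball it is an equality, and $\tau(B_2^n)=O(1/n)$. So
\begin{equation}\label{upper}
F_1(K)\leq F_2(K)\leq\sqrt{1+|a|^2}\,\Big(\frac{L_\Delta}{L_{B_2^n}}\Big)^n\exp\Big(-\delta(K)+\frac{p-2}8\tau(K)+O(n^{-1/2})\Big).
\end{equation}
We have $L_\Delta^n=n!\,(n+1)^{-(n+1)/2}(n+2)^{-n/2}$ and $L_{B_2^n}^n=(n+2)^{-n/2}/\omega_n$. By Stirling's formula, $(L_\Delta/L_{B_2^n})^ne^{(p-2)/2}=(1+o(1))A_{n,p}$. We claim that, uniformly in $K$,
\begin{equation}\label{upper2}
F_2(K)\leq(1+o(1))\sqrt{1+|a|^2}\;A_{n,p}\,e^{-\delta(K)/2}.
\end{equation}
For $p\geq2$ this follows from $\tau(K)\leq4+o(1)$. For $p<2$ and $\delta(K)\geq1$ it follows from $\tau(K)\geq0$. For $p<2$ and $\delta(K)\leq1$ it follows from Theorem \ref{rigid}.

\emph{Simplices.} Since $\tau(\Delta)\to4$, it remains to show that \eqref{ury} loses only a factor $1+o(1)$ for the two simplices. Multiplying $\hat Y$ by an independent positive scalar only dilates the centroid body. So we may replace $\hat Y$ by a vector $X$ built from exponentials. We take $X=P_H\xi$ in the centered case, and $X=(I+\one\otimes\one)^{-1/2}\xi$ with $\xi\in\R^n$ in the vertex case. In both cases $X$ is log-concave and $\E X\otimes X=I$. We apply Lemma \ref{volume} to $f(x)=\E|\langle X,x\rangle|^p$, which lies between positive constants on the sphere.

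We first check strong convexity. Outside an exponentially small set of $\theta$ we have $|\langle\E X,\theta\rangle|\leq c_1$, where $c_1$ is a small constant. Let $v\perp\theta$ be a unit vector and $|s|\leq c_1$. Let $\zeta$ be the standardization of $\langle X,\theta+sv\rangle$. Write $\langle X,v\rangle=b_0+b_1\zeta+b_2\zeta'$, with $(\zeta,\zeta')$ isotropic and log-concave. Then $\sum b_i^2=1$ and $|b_1|\leq Cc_1$. The density of $(\zeta,\zeta')$ is bounded below on a fixed square around the origin. Hence the measure $\E[\langle X,v\rangle^2;\langle X,\theta+sv\rangle\in dx]$ has density at least $c$ on $[-c_1,c_1]$. The second derivative of $s\mapsto f(\theta+sv)$ is the pairing of this density with $(|x|^p)''$, so it is at least $c'$.

It remains to prove $\int|\nabla_Sf|^2d\sigma=o(1/n)$. Let $X'$ be an independent copy of $X$, and let $r$ be the cosine of their angle. For a standard Gaussian $G\in\R^n$, the Hermite expansion of $(|x|^p)'$ gives
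\[
\E|\nabla f(G)|^2=\E[|X|^p|X'|^pk(r)],\qquad k(r)=k_2r^2+k_4r^4+O(r^6).
\]
Subtract the same identity for a uniformly random rotation of $X$, for which $f$ is constant on the sphere. With $r_*$ a coordinate of a uniform unit vector, we obtain
\[
\E|G|^{2p-2}\Big(\int|\nabla_Sf|^2d\sigma+p^2\Var_\sigma f\Big)=\E\big[|X|^p|X'|^p\big(k(r)-\E k(r_*)\big)\big].
\]
We show that the right-hand side is $o(n^{p-2})$. Up to errors bounded in every $L^k$, we have $|X|^2=\sum(\xi_i-1)^2$ and $\langle X,X'\rangle=\sum(\xi_i-1)(\xi_i'-1)$. So $|X|^2/n\to1$, and $r\sqrt n$ tends to a standard Gaussian, with convergence of all moments. This handles the terms of order $r^4$ and $r^6$.

The term of order $r^2$ is $k_2$ times the squared norm of the traceless part of $\E[|X|^{p-2}X\otimes X]$. By permutation symmetry this matrix is scalar on a hyperplane, and all its eigenvalues are $n^{p/2-1}(1+o(1))$. So this term is also $o(n^{p-2})$.
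\end{proof}

\begin{proof}[Proof of Corollary \ref{func}]
Assume $g(0)=1$. Let $K_s$ be Ball's convex body \cite{Ball}, with radial function $(s\int_0^\infty r^{s-1}g(r\theta)dr)^{1/s}$. It contains the origin. In polar coordinates, $M_pg=M_p1_{K_{n+p}}$ and $\vol(K_n)=\|g\|_1$. The bodies $\Gamma(s+1)^{-1/s}K_s$ decrease with $s$, where $\Gamma$ is the Gamma function (see \cite{BGVV}). For $g_0$ they are all the same simplex with a vertex at the origin. The corollary follows from Theorem \ref{asym} and the identity
\[
\vol(M_pg)=c_{n,p}^{n/p}\,F_1(K_{n+p})\vol(K_{n+p})^{(n+p)/p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}: Case $p=4$}

\begin{proof}
We show that for $n$ large, $K$ centered and $i=1,2$,
\begin{equation}\label{final}
F_i(K)\leq e^{-\delta(K)/4}F_i(\Delta).
\end{equation}
By Theorem \ref{oai}(i) this gives both inequalities and their equality cases. If $\delta(K)\geq\delta_0$, then \eqref{final} follows from \eqref{upper2} and $F_i(\Delta)=(1+o(1))A_{n,4}$. So assume $\delta=\delta(K)\leq\delta_0$, and place $K\subset H$ as in Theorem \ref{fourth}.

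We first identify the linearization of $F_i$ at the simplex. The permutation invariant quartic forms on $H$ are spanned by $|y|^4$ and
\[
\Psi(y)=\sum_jy_j^4-\kappa|y|^4 ,
\]
where $\kappa=O(1/n)$ is chosen so that $\int\Psi\,d\sigma=0$. There is no invariant harmonic of degree two, so $\Psi$ is harmonic. For $0\leq s\leq4$ and $n$ large, the function $\frac12|y|^4+s\Psi$ is convex. Define $Q_s$ by $h_{Q_s}^4=|y|^4+s\Psi$. Since $\int|\nabla_S\Psi|^2d\sigma\leq16\int\sum y_j^6\,d\sigma=O(n^{-2})$, Lemma \ref{volume} and \eqref{ury} give
\[
-C/n\leq\log\V_i(Q_s)\leq0=\log\V_i(Q_0).
\]

For $y\in H$ we have $\E\langle\xi,y\rangle^4=3|y|^4+6\sum y_j^4$. So $\Gamma_4\Delta$ is a dilate of $Q_{s_*}$, where $s_*=2/(1+2\kappa)$. Let $\sigma_i$ be the permutation invariant measure in \eqref{mink} for the reference body $Q_{s_*}$. Then $\int h_{Q_s}^4d\sigma_i=1+(s-s_*)\int\Psi\,d\sigma_i$. Applying \eqref{mink} to $Q_s$ with $s=0$ and $s=2s_*$, we get
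\[
-C/n^2\leq\int\Psi\,d\sigma_i\leq0 .
\]
In particular $\sigma_i$ has mass $1+O(n^{-2})$.

Write $\int\langle y,\theta\rangle^4d\sigma_i(\theta)=a_1|y|^4+a_2\Psi(y)$. Averaging over the sphere shows that $a_1=(3+o(1))/n^2$. Now regard the forms as symmetric tensors and take the scalar product with $\Psi$. Since $\Psi$ is harmonic,
\[
\int\Psi\,d\sigma_i=a_2|\Psi|^2,\qquad|\Psi|^2=\sum_j\Psi(P_He_j)=(1+o(1))n .
\]
So $-C/n^3\leq a_2\leq0$. The form is therefore a positive multiple of
\[
\Phi(y)=|y|^4-b\sum_jy_j^4,\qquad0\leq b\leq C/n .
\]
Recall that $P_HX=RY$ and $\vol(K)=e^\delta\vol(\Delta)$. Inequality \eqref{mink} now reads
\begin{equation}\label{reduce}
\frac{F_i(K)}{F_i(\Delta)}\leq e^{-\delta}\left(\frac{\E\Phi(P_HX)}{\E\Phi(P_H\xi)}\right)^{n/4}.
\end{equation}

The bodies $K$ and $\Delta$ have the same moments of order at most two. So the identity $|Z|^2=R^2|Y|^2+m(R-1)^2$ gives $\E|P_HX|^4-\E|P_H\xi|^4=-D$. Expand the third and fourth powers of $X_j=R(1+Y_j)$, and use $\E R^4/\E R^3=1+3/m$. This gives
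\[
\sum_j\big(\E(P_H\xi)_j^4-\E(P_HX)_j^4\big)=D_4-\frac{12}mD_3\leq D_4 .
\]
By Theorem \ref{fourth} and $D\geq0$, for large $n$,
\[
\E\Phi(P_HX)-\E\Phi(P_H\xi)\leq-D+\frac C{\sqrt n}(D+m\delta)\leq C\sqrt n\,\delta .
\]
Finally, $\E\Phi(P_H\xi)=(1+o(1))n^2$. So the right-hand side of \eqref{reduce} is at most $\exp(-\delta+C\delta/\sqrt n)$, and \eqref{final} follows.
\end{proof}

\begin{rmk}
For $p\geq2$ the upper bound in Theorem \ref{asym} is a short consequence of \cite{OAI}, \cite{CK} and the KLS theorem. For $p<2$ those results leave a gap of $e^{1-p/2}$, because the simplex maximizes $\tau$ and $\tau$ enters \eqref{upper} with a negative sign. Theorem \ref{rigid} closes this gap. The exponent $4$ is special because the linearized functional is then a quartic form whose radial part is governed exactly by $D$. We have not computed $n_0$.
\end{rmk}

\begin{thebibliography}{99}
\small
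\bibitem{BaKa} K. Balasubramanian, S. Kasiviswanathan, A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.
\bibitem{Ball} K. Ball, Logarithmically concave functions and sections of convex sets in $\R^n$, \emph{Studia Math.} 88 (1988).
\bibitem{BK} F. Barthe, B. Klartag, Spectral gaps, symmetries and log-concave perturbations, \emph{Bull. Hellenic Math. Soc.} 64 (2020).
\bibitem{BB} T. Bisztriczky, K. B\"or\"oczky Jr., About the centroid body and the ellipsoid of inertia, \emph{Mathematika} 48 (2001).
\bibitem{BKL} P. Bizeul, B. Klartag, J. Lehec, Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture, arXiv:2610.05474.
\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.
\bibitem{Bu} A. Buchholz, Operator Khintchine inequality in non-commutative probability, \emph{Math. Ann.} 319 (2001).
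\bibitem{CG1} S. Campi, P. Gronchi, On the reverse $L^p$-Busemann-Petty centroid inequality, \emph{Mathematika} 49 (2002).
\bibitem{CG2} S. Campi, P. Gronchi, On volume product inequalities for convex sets, \emph{Proc. Amer. Math. Soc.} 134 (2006).
\bibitem{CK} Y. Chen, B. Klartag, Digesting the proof of the sharp thin-shell inequality, arXiv:2607.23307.
\bibitem{Ei} Y. Eitan, The centered convex body whose marginals have the heaviest tails, \emph{Studia Math.} (2024).
\bibitem{HJS} J. E. Haddad, C. H. Jim\'enez, L. A. Silva, $L_p$ functional Busemann-Petty centroid inequality, arXiv preprint, 2019.
\bibitem{KLS} R. Kannan, L. Lov\'asz, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, \emph{Discrete Comput. Geom.} 13 (1995).
\bibitem{Liu} Y. Liu, The Poincar\'e inequality and quadratic transportation-variance inequalities, \emph{Electron. J. Probab.} 25 (2020).
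\bibitem{LYZ} E. Lutwak, D. Yang, G. Zhang, $L_p$ affine isoperimetric inequalities, \emph{J. Differential Geom.} 56 (2000).
\bibitem{LZ} E. Lutwak, G. Zhang, Blaschke-Santal\'o inequalities, \emph{J. Differential Geom.} 47 (1997).
\bibitem{OAI} OpenAI, A sharp entropy bound and the simplex inequality for isotropic constants, preprint, October 5, 2026, \texttt{github.com/openai/math}.
\bibitem{Petty} C. M. Petty, Centroid surfaces, \emph{Pacific J. Math.} 11 (1961).
\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{SZ} Song, Zhang, An $O(1)$ bound for the KLS constant, arXiv:2610.01447.
\end{thebibliography}

\end{document}
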